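# A short proof of the existence of isoparametric nodal solutions on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Palmas and Petean proved that $-\Delta u+\lambda u=\lambda|u|^{p-1}u$ has solutions on $\mathbb S^n$ whose nodal sets consist of arbitrarily many isoparametric hypersurfaces and which blow up on a focal submanifold. Their range of exponents includes supercritical ones. We give a short elementary proof. We cut off both singular endpoints of the reduced ODE, solve the resulting Neumann problem by the intermediate value theorem, and pass to the limit. A single a priori estimate drives the shooting, the compactness and the blow-up. The proof also gives the exact number of nodal components and blow-up on both focal submanifolds.

## 1. Introduction

Let $n\ge3$ and $\lambda>0$. On the round sphere consider
$$
-\Delta u+\lambda u=\lambda|u|^{p-1}u\qquad\text{on }\mathbb S^n. \tag{1}
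$$
Let $S\subset\mathbb S^n$ be a compact connected isoparametric hypersurface with focal submanifolds $M_-$ and $M_+$. We call the hypersurfaces parallel to $S$ *leaves*. They are isoparametric and diffeomorphic to $S$.

**Theorem.** *Let $\kappa=\min\{\dim M_-,\dim M_+\}$ and*
$$
1<p<\frac{n-\kappa+2}{n-\kappa-2}, \tag{2}
$$
*where the upper bound is $\infty$ if $\kappa=n-2$. For every $k\ge1$, equation (1) has a $C^2$ solution $u_k$, constant on each leaf and on each focal submanifold, with the following properties.*

1. *The nodal set of $u_k$ consists of exactly $k$ leaves, and $u_k$ changes sign across each.*
2. *The critical set of $u_k$ consists of $M_-$, $M_+$ and finitely many leaves. There are at least $k-1$ such leaves, and exactly $k-1$ if $k$ is large.*
3. *As $k\to\infty$, we have $u_k\to+\infty$ on $M_-$ and $(-1)^ku_k\to+\infty$ on $M_+$.*

This contains the main theorem of Fernández, Palmas and Petean [FPP, Theorem 1.1], which gives at least $k$ nodal leaves, at least $k-1$ critical leaves, and blow-up on one of $M_\pm$.

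**The range of exponents.** The arXiv version of [FPP, Theorem 1.1] orders the focal dimensions as $n_-\le n_+$ and has $n_+$ in place of $\kappa$. This is a misprint. The proof there assumes (2), as one sees from inequality (2.6) and Theorem 1.4 of that paper. In Section 4 we show that the statement with the larger focal dimension is false.

### Previous results and proofs

Henry [He] obtained one nodal solution that is constant on the leaves. For the Yamabe equation, Fernández and Petean [FP] obtained solutions with exactly $k$ nodal leaves by *double shooting*. That method has three parts:

- Solve a singular initial value problem at each end of an interval.
- Prove that large initial values produce many zeros. This is done by rescaling to a Lane–Emden equation and using an oscillation result from [HW].
- Show that two spirals in the phase plane intersect.

The proof in [FPP] follows this scheme throughout the range (2). It adds a long Pohozaev argument showing that the spirals are unbounded.

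The best previous result on the nodal count is due to Julio-Batalla and Petean [JP]. Their Theorem 2.2 applies to the ODE below and gives exactly $k$ zeros throughout (2). It also uses double shooting and the oscillation theorem of [FP]. The Pohozaev argument is replaced by a plane separation argument and a case analysis.

There are also variational approaches, based on compact Sobolev embeddings for invariant functions. Julio-Batalla [J] obtains infinitely many nodal solutions on general manifolds from the Ambrosetti–Rabinowitz theorem, without a nodal count. For cohomogeneity one actions, [CSS] and [FPT] obtain a prescribed number of nodal domains by constructing optimal partitions and gluing least energy solutions.

### What is new

The main contribution is the proof. It needs no singular initial value theory, limit equation, plane topology or variational theory. The ODE is solved using the basic theory of regular initial value problems, the intermediate value theorem in one variable, and the Arzelà–Ascoli theorem. As in the earlier proofs, passing between the ODE and the sphere uses Münzner's structure theorem and standard regularity.

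The individual tools are classical. The fast rotation of large solutions of superlinear equations is well known; see [Ha]. Lemma 1 follows an idea of Castro and Kurepa [CK], also used in [CF] and [FPP]: combine a Pohozaev identity with a lower bound on the time a solution needs to lose a fixed fraction of its height. Our observation is that this estimate holds *uniformly over all critical points*, wherever they lie. The singular endpoints can therefore be cut off, and shooting from one side is enough.

The exact count in part 1 is known from [JP]. To our knowledge, part 3 is new in the range (2). For the Yamabe equation itself, two-sided blow-up is [FPP, Corollary 1.2].

## 2. The ODE

Put $L=\pi/2$ and $m_\pm=n-1-\dim M_\pm\ge1$. Condition (2) says that $p>1$ and
$$
(m-1)p<m+3\qquad\text{for both } m=m_-\text{ and } m=m_+. \tag{3}
$$
For $0<r<L$ let
$$
q(r)=\sin^{m_-}r\,\cos^{m_+}r,\qquad h(r)=\frac{q'(r)}{q(r)}=m_-\cot r-m_+\tan r .
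$$
The function $h$ decreases from $+\infty$ to $-\infty$. Let $r_0$ be its zero.

We use Münzner's structure theorem in the following form ([M]; see [CR, Chapter 3]). Let $\ell$ be the number of distinct principal curvatures of $S$, and let $\sigma=\frac\ell2\operatorname{dist}(\cdot,M_-)$. Then $\sigma$ maps $\mathbb S^n$ onto $[0,L]$, with $\sigma^{-1}(0)=M_-$ and $\sigma^{-1}(L)=M_+$. Its other level sets are the leaves. Away from $M_\pm$ it is smooth, and
$$
|\nabla\sigma|^2=\frac{\ell^2}{4},\qquad \Delta\sigma=\frac{\ell^2}{4}\,h(\sigma).
$$
(The Cartan–Münzner polynomial restricts to $-\cos2\sigma$.)

Hence $u=w\circ\sigma$ solves (1) away from $M_\pm$ if and only if
$$
w''+hw'+g(w)=0\quad\text{on }(0,L), \tag{4}
$$
where $g(t)=\mu(|t|^{p-1}t-t)$ and $\mu=4\lambda/\ell^2$. Equivalently, $(qw')'=-qg(w)$. The reflection $r\mapsto L-r$ preserves the form of (4) and exchanges $m_-$ and $m_+$.

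Call a solution of (4) *regular* if it extends to a $C^1$ function on $[0,L]$ with $w'(0)=w'(L)=0$. In that case $u=w\circ\sigma$ is $C^1$ on $\mathbb S^n$, and $\nabla u=0$ on $M_\pm$. Integrating by parts on $\{\delta<\sigma<L-\delta\}$ and letting $\delta\to0$ shows that $u$ solves (1) weakly on $\mathbb S^n$. Since $g(u)$ is $C^1$, Schauder regularity makes $u$ a $C^2$ solution. So we only need to construct suitable regular solutions of (4).

Let $G(t)=\int_1^tg$. This function is even and nonnegative, and it grows like $|t|^{p+1}$. The energy of a solution satisfies
$$
E=\tfrac12w'^2+G(w),\qquad E'=-hw'^2 .
$$
In particular $|E'|\le2|h|E$. So solutions with data at an interior point exist on all of $(0,L)$. They are unique and depend continuously on the data. We record four elementary facts.

**(a)** *$E$ is nonincreasing before $r_0$ and nondecreasing after $r_0$.* Thus $E$ is smallest at $r_0$, and on any closed interval it is largest at an endpoint.

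**(b)** *If $|w|$ attains a positive maximum over a subinterval of $(0,L)$ at a point where $w'=0$, then $|w|\ge1$ there.* Indeed, $wg(w)=-ww''\ge0$ at that point.

**(c)** *A function $w\in C[0,L]\cap C^1(0,L)$ is a regular solution if and only if*
$$
q(r)w'(r)=-\int_0^rqg(w)=\int_r^Lqg(w)\qquad(0<r<L). \tag{5}
$$
Necessity follows by integration. Conversely, (5) implies (4). Since $q$ increases on $(0,r_0]$, it also gives $|w'(r)|\le\int_0^r|g(w)|$ there, so $w'\to0$ at $0$. The same holds at $L$.

**(d)** *Let $a\in[0,L]$ be a critical point of a nonconstant regular solution. Then $g(w(a))\ne0$ and $a$ is an isolated critical point. If $|w(a)|>1$, then $a$ is a strict local maximum of $|w|$.*

For interior $a$, the first claim follows from uniqueness. If $g(w(0))=0$, the bound in (c) shows that $\phi(r)=\max_{[0,r]}|w-w(0)|$ satisfies $\phi(r)\le Cr^2\phi(r)$. Then $w$ is constant near $0$, and hence everywhere. The same argument applies at $L$. The other claims follow from $qw'(r)=-\int_a^rqg(w)$.

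## 3. Proof of the Theorem

### The a priori estimate

**Lemma 1.** *For every $K>0$ there is $D>1$ such that every solution of (4) satisfies*
$$
E(r_0)\le K\ \text{ and }\ w'(a)=0\quad\Longrightarrow\quad|w(a)|<D .
$$
*Here $a$ is any point of $(0,L)$, or of $[0,L]$ if $w$ is regular.*

*Proof.* By reflection we may assume $a\le r_0$. We then use (3) only for $m=m_-$. The constants $c,C>0$ below depend only on $K,p,\mu,m_\pm$.

Let $Q(r)=\int_0^rq$. For a constant $\alpha$, the Pohozaev function $P=QE+\alpha qww'$ satisfies
$$
P'=\Big[\big(\tfrac12+\alpha\big)q-Qh\Big]w'^2+q\big[G(w)-\alpha wg(w)\big]. \tag{6}
$$
Take $\alpha=\frac{m}{m+1}-\frac12$.

On $(0,r_0)$ we have $0<h\le m/\sin r$, and so $-h'\ge m/\sin^2r\ge h^2/m$. Hence
$$
(q/h)'=q\,(1-h'/h^2)\ge\tfrac{m+1}{m}\,q .
$$
Integrating from $0$ gives $Qh\le\frac m{m+1}q$. So the first bracket in (6) is nonnegative on $(0,r_0)$. By (3) we have $\alpha<\frac1{p+1}$, so the second bracket is at least $c|w|^{p+1}-C$.

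The hypothesis $E(r_0)\le K$ bounds $w(r_0)$ and $w'(r_0)$, so $P(r_0)\le C$. Also $P(a)=Q(a)E(a)\ge0$. Integrating (6) yields
$$
\int_a^{r_0}q|w|^{p+1}\le C. \tag{7}
$$

Let $d=|w(a)|$. We may assume $d>\max\{1,2|w(r_0)|\}$, since otherwise $d$ is already bounded. Let $a+\tau\in(a,r_0)$ be the first point after $a$ at which $|w|=d/2$. By (a),
$$
|w'|\le\sqrt{2G(d)}\le Cd^{(p+1)/2}\quad\text{on }[a,r_0],
$$
so $\tau\ge cd^{(1-p)/2}$. On $[a,r_0]$ we also have $q(r)\ge cr^m\ge c(r-a)^m$. Restricting (7) to $[a,a+\tau]$ therefore gives
$$
C\ge d^{p+1}\tau^{m+1}\ge c\,d^{\,(m+3-(m-1)p)/2}.
$$
The last exponent is positive by (3), so $d$ is bounded. ∎

### Shooting on a truncated interval

**Lemma 2.** *For every $k\ge1$ there is $B$ with the following property. For each $\varepsilon\in(0,\frac14)$, equation (4) has a solution with*
$$
w(\varepsilon)>1,\qquad w'(\varepsilon)=w'(L-\varepsilon)=0,
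$$
*which has exactly $k$ zeros in $[\varepsilon,L-\varepsilon]$ and satisfies $|w|+|w'|\le B$ there.*

*Proof.* The interval $J=[\frac14,\frac54]$ has length one and lies in $[\varepsilon,L-\varepsilon]$. Put $H=\max_J|h|>0$ and $\omega=(k+2)\pi+H$.

For $d\ge1$, let $w$ be the solution with $w(\varepsilon)=d$ and $w'(\varepsilon)=0$. By uniqueness, $w$ and $w'$ have no common zero. So we may write
$$
\omega w=\rho\cos\theta,\qquad w'=-\rho\sin\theta,\qquad \rho>0,\qquad\theta(\varepsilon)=0,
$$
with $\theta$ continuous in $(r,d)$. Equation (4) gives
$$
\theta'=\frac{\omega}{\rho^2}\big(w'^2+wg(w)+hww'\big).
$$
At a zero of $w$ we have $\theta'=\omega>0$. So once $\theta$ reaches a level in $\frac\pi2+\pi\mathbb Z$, it stays above that level. In particular, $\theta$ never drops by $\pi$ or more over an interval.

Since $p>1$, there is $A>0$ with $tg(t)\ge\omega^2t^2-A$ for all $t$. Also $\omega|ww'|\le\rho^2/2$. Hence
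$$
\theta'\ge\omega-\frac{\omega A}{\rho^2}-\frac H2\qquad\text{on }J.
$$
Large energy forces $\rho$ to be large. So we can choose $K>0$, independent of $\varepsilon$ and $d$, such that $E>K$ implies $\omega A/\rho^2\le H/2$.

If $E(r_0)>K$, then $E>K$ everywhere by (a). In that case $\theta$ gains at least $(k+2)\pi$ on $J$, and it loses less than $\pi$ on each side of $J$. Thus
$$
E(r_0)>K\quad\Longrightarrow\quad\theta(L-\varepsilon)>k\pi. \tag{8}
$$

Let $D$ be given by Lemma 1 for this $K$. For $d=1$ we have $w\equiv1$, so $\theta(L-\varepsilon)=0$. For $d=D$, Lemma 1 forces $E(r_0)>K$, so $\theta(L-\varepsilon)>k\pi$. By the intermediate value theorem, some $d\in(1,D)$ gives $\theta(L-\varepsilon)=k\pi$.

This solution has $w'(L-\varepsilon)=0$. It has exactly $k$ zeros in $[\varepsilon,L-\varepsilon]$, one for each level $\frac\pi2,\dots,(k-\frac12)\pi$. By (8) it satisfies $E(r_0)\le K$, so Lemma 1 gives $|w|<D$ at both endpoints. By (a), $E\le\max_{[0,D]}G$ on $[\varepsilon,L-\varepsilon]$. This bounds $|w|+|w'|$ independently of $\varepsilon$. ∎

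### Conclusion of the proof

**Passing to the limit.** Fix $k$. Let $w_\varepsilon$ be the solution on $[\varepsilon,L-\varepsilon]$ given by Lemma 2, extended continuously by constants to $[0,L]$. By the Arzelà–Ascoli theorem, $w_\varepsilon\to w$ uniformly along some sequence $\varepsilon\to0$. For $\varepsilon\le r\le L-\varepsilon$,
$$
q(r)w_\varepsilon'(r)=-\int_\varepsilon^rqg(w_\varepsilon)=\int_r^{L-\varepsilon}qg(w_\varepsilon).
$$
So the derivatives converge locally uniformly in $(0,L)$, and $w$ satisfies (5). By (c), $w$ is a regular solution. Set $w_k=w$ and $u_k=w_k\circ\sigma$.

**Zeros and critical points.** The function $w_\varepsilon$ alternates in sign on its $k+1$ nodal intervals and is positive on the first. By (b), $|w_\varepsilon|\ge1$ somewhere in each of them. Passing to a subsequence, we obtain points
$$
0\le s_0<s_1<\dots<s_k\le L\qquad\text{with}\qquad(-1)^jw(s_j)\ge1. \tag{9}
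$$
So $w$ is nonconstant and has at least $k$ zeros. By (d), all its zeros are interior and simple. Hence every neighbourhood of a zero of $w$ contains a zero of $w_\varepsilon$ once $\varepsilon$ is small. It follows that $w$ has exactly $k$ zeros, which proves part 1. It also follows that $w(0)>0$ and $(-1)^kw(L)>0$.

By (d), $w$ has finitely many critical points. By Rolle's theorem, at least $k-1$ of them are interior. This proves part 2, apart from the exact count for large $k$.

**Blow-up.** Let $E_k$ be the energy of $w_k$. By (9), $\max|w_k'|\ge2k/L$, so $\max E_k\to\infty$.

Suppose $E_k(r_0)$ were bounded along a subsequence. Then Lemma 1 would bound $w_k(0)$ and $w_k(L)$ along it, and (a) would bound $\max E_k$. This is impossible, so
$$
\min_{[0,L]}E_k=E_k(r_0)\to\infty .
$$
At a critical point, $E_k=G(w_k)$. So the smallest value of $|w_k|$ at a critical point tends to infinity. Applying this at $0$ and $L$ proves part 3.

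Finally, for large $k$, fact (d) now shows that every critical point of $w_k$ is a strict local maximum of $|w_k|$. Each of the $k+1$ components of $\{w_k\ne0\}$ in $[0,L]$ then contains exactly one critical point. Two of these points are $0$ and $L$, which leaves exactly $k-1$ interior ones. The Theorem is proved. ∎

## 4. The smaller focal dimension is the right one

This section is not needed for the Theorem. It shows that $\kappa$ cannot be replaced in (2) by the larger focal dimension.

**Proposition.** *Suppose that $(m_--1)p>m_-+3$ and $(m_+-1)p<m_++3$. Consider the $C^2$ solutions of (1) whose critical set consists of $M_-$, $M_+$ and one or more compact connected isoparametric hypersurfaces. The number of components of their nodal sets is bounded.*

For example, take $S=\mathbb S^2\times\mathbb S^3\subset\mathbb S^6$, with focal dimensions $2$ and $3$. Condition (2) is $1<p<3$. The larger focal dimension would allow $1<p<5$, and the Proposition excludes every $p\in(3,5)$. We make no claim about the borderline exponent.

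*Proof.* Let $u$ be a nonconstant solution of this kind.

*Step 1: $u=w\circ\sigma$ for a regular solution $w$.* Let $\Sigma$ be one of the critical hypersurfaces. Write $\Sigma=\{\tilde\sigma=s\}$, where $\tilde\sigma$ is the function of Section 2 for the family of $\Sigma$, and let $\tilde M_\pm$ be the focal submanifolds of that family. The function $u$ is constant on $\Sigma$. Let $\tilde w$ solve the ODE of that family with $\tilde w(s)=u|_\Sigma$ and $\tilde w'(s)=0$.

On the connected open set $\{0<\tilde\sigma<L\}$, the function $v=u-\tilde w\circ\tilde\sigma$ satisfies $|\Delta v|\le C|v|$ locally. On $\Sigma$, both $v$ and $\nabla v$ vanish, and hence so do $\Delta v$ and the Hessian of $v$. Replacing $v$ by zero on either side of $\Sigma$ therefore gives a $C^2$ function satisfying the same inequality. Aronszajn's theorem [A] says that such a function vanishes identically if it vanishes on a nonempty open set. Thus $v\equiv0$.

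So $u=\tilde w\circ\tilde\sigma$. The solution $\tilde w$ is regular, because $u$ is $C^2$ and even along geodesics normal to $\tilde M_\pm$. By (d), the components of the critical set of $u$ are $\tilde M_\pm$ and finitely many hypersurfaces. Comparing with the hypothesis gives $\{\tilde M_-,\tilde M_+\}=\{M_-,M_+\}$. Hence the two families coincide.

*Step 2: nonconstant regular solutions have boundedly many zeros.* Let $m=m_-$. By hypothesis we can choose $\alpha$ with
$$
\frac1{p+1}<\alpha<\frac m{m+1}-\frac12 .
$$
Since $Qh/q\to\frac m{m+1}$ as $r\to0$, the first bracket in (6) is negative on some interval $(0,\delta]$, where $\delta<r_0$ does not depend on $w$. On that interval, $P_0=P-G(0)Q$ satisfies
$$
P_0'\le-\mu q\Big[\big(\alpha-\tfrac1{p+1}\big)|w|^{p+1}+\big(\tfrac12-\alpha\big)w^2\Big]\le0 .
$$
As $P_0(0)=0$, we get $P_0\le0$ on $[0,\delta]$. At an interior zero of $w$ we have $P_0=\frac12Qw'^2>0$. So $w$ has no zero in $(0,\delta]$, and by (d) it has none at $0$ or $L$.

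Since $p+1>2$, the quantity $P_0(\delta)$ tends to $+\infty$ as $|w(\delta)|+|w'(\delta)|\to\infty$. Thus $P_0(\delta)\le0$ bounds $E(\delta)$, and hence $E(r_0)$, independently of $w$. Lemma 1 at $a=L$ uses only $(m_+-1)p<m_++3$, so it bounds $E(L)$. By (a), $|w'|\le B$ on $[\delta,L]$ with $B$ independent of $w$. By (b), consecutive zeros of $w$ are at least $2/B$ apart. Their number is therefore bounded. ∎
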